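\documentclass[twoside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\vol}{\mathrm{vol}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\newtheorem{pro}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Positivity of products of Chern forms]{Positivity of products of Chern forms for Griffiths positive vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ and $F$ be Griffiths positive vector bundles of ranks at least two. We prove that $c_2(E)\wedge c_2(F)$ is weakly positive, and more generally that $c_2(E)\wedge P_\lambda(c(F))$ is weakly positive for every partition $\lambda$ with parts at most two, in every dimension. Together with Wan's theorem on the third Chern form, this answers Griffiths' question on fourfolds for all orthogonal direct sums of bundles of rank at most three, and Finski's problem in dimension four for block diagonal maps. The main tool is an optimal zero-free sector for the polynomial $c_2(E)\wedge(\omega_1+t\omega_2)^{n-2}$. We also show that the signed Segre forms are the only Schur forms that are always positive in the Hermitian sense, so this stronger version of Griffiths' question already fails in rank two. The sign of the fourth Chern form of a general Griffiths positive bundle is not decided here.
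\end{abstract}

\maketitle

\section*{Introduction}

Positivity of the curvature of a Hermitian holomorphic vector bundle gives a sign to some of its characteristic forms, and it is an old problem to determine which ones. Let $(E,h^E)$ be such a bundle, of rank $r$, over a complex manifold $X$ of dimension $n$, and let $R^E$ be its Chern curvature. We drop the metric from the notation and write
\[
c(E)=\sum_{i=0}^r c_i(E):=\det\Bigl(\mathrm{Id}_E+\frac{\sqrt{-1}}{2\pi}R^E\Bigr)
\]
for the total Chern form. A partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ with $\lambda_1\le r$ defines the \emph{Schur form}
\[
P_\lambda(c(E)):=\det\bigl(c_{\lambda_i-i+j}(E)\bigr)_{i,j},
\]
of bidegree $(|\lambda|,|\lambda|)$. The partition $(k)$ gives the Chern form $c_k(E)$, and $(1,\dots,1)$ gives a signed Segre form. The classes of the Schur forms are numerically positive for ample bundles, by Fulton--Lazarsfeld~\cite{FL}. The corresponding pointwise problem is the following.

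\begin{que}[Griffiths~\cite{Gri}]\label{que:G}
Are the Schur forms of a Griffiths positive vector bundle weakly positive?
\end{que}

Finski~\cite{Fin} translated this question into linear algebra. Call a linear map $H:M_r(\mathbb C)\to M_r(\mathbb C)$ \emph{positive} if it takes nonzero positive semidefinite matrices to positive definite ones. Let $B_{ij}$ be the images of the matrix units, and let $D$ be the mixed discriminant.

\begin{pro}[Finski~\cite{Fin}]\label{pro:F}
Is the double mixed discriminant
\[
\Phi(H):=\sum_{\sigma\in S_r}\sgn(\sigma)\,D\bigl(B_{1\sigma(1)},\dots,B_{r\sigma(r)}\bigr)
\]
positive for every positive map $H$?
\end{pro}

Griffiths~\cite{Gri} proved the positivity of $c_2$ in rank two, Fagioli~\cite{Fag} treated $c_2$ in any rank and $c_1c_2-c_3$ in rank three, and G\"uler~\cite{Gul} treated the signed Segre forms. Diverio--Fagioli~\cite{DF} found further positive combinations, and Finski~\cite{Fin} answered Question~\ref{que:G} for Nakano and dual Nakano positive bundles. Our starting point is the theorem of Wan~\cite{Wan}: Problem~\ref{pro:F} has an affirmative answer for $r=3$, the form $c_3(E)$ is weakly positive for every Griffiths positive bundle of rank at least three, and Question~\ref{que:G} has an affirmative answer in rank three on threefolds. Wan also explains why his integral formula does not carry over to rank four. In the other direction, Du~\cite{Du} showed that the top Chern form can be negative in every rank $r\ge9$.

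In degree four there is a difficulty even for a direct sum $E\oplus F$ of two bundles of rank two, whose top Chern form is $c_2(E)\wedge c_2(F)$. The square of a weakly positive $(2,2)$-form on $\mathbb C^4$ is non-negative, by B\l ocki--Pli\'s~\cite{BP}, but the product of two different ones can be negative~\cite{HK}. Moreover, the Hodge--Riemann relations, which Ross--Toma~\cite{RT} proved for Schur classes of ample bundles, fail pointwise for $c_2(E)$, as was shown by Chen~\cite{Chen}.

\medskip
\noindent\textbf{Main results.}
We prove that the product $c_2(E)\wedge c_2(F)$ is nevertheless weakly positive. It belongs to a family of weakly positive products of unbounded degree.

\begin{thm}\label{thm:product}
Let $E$ and $F$ be Griffiths positive vector bundles of ranks at least two over $X$. Let $\lambda$ be a partition with $\lambda_1\le2$ and $|\lambda|+2\le n$. Then
\[
c_2(E)\wedge P_\lambda(c(F))
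\]
is weakly positive. In particular, $c_2(E)\wedge c_2(F)$ is weakly positive when $n\ge4$.
\end{thm}

This extends Wan's theorem to degree four for split bundles of any rank.

\begin{thm}\label{thm:split}
Let $E=E_1\oplus\dots\oplus E_m$ be an orthogonal direct sum of Griffiths positive bundles, and let $\lambda_1\le\mathrm{rank}\,E$ and $|\lambda|\le n$. Then $P_\lambda(c(E))$ is weakly positive in each of the following cases:
\begin{itemize}
\item[(i)] every $E_j$ has rank at most three, and $|\lambda|\le4$;
\item[(ii)] $m=2$, both summands have rank two, and $|\lambda|\le7$.
\end{itemize}
Moreover, $\Phi(H)>0$ for every positive map $H:M_4(\mathbb C)\to M_4(\mathbb C)$ which, for some nontrivial block decomposition, either vanishes on the off-diagonal blocks or takes block diagonal values.
\end{thm}

Both theorems rest on the following substitute for the Alexandrov--Fenchel inequality. We regard forms of top degree at a point as numbers, by dividing by a positive volume form.

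\begin{thm}\label{thm:sector}
Let $E$ be Griffiths positive of rank at least two, let $n\ge2$, and let $\omega_1,\omega_2$ be positive $(1,1)$-forms at a point of $X$. Then the polynomial
\[
t\longmapsto c_2(E)\wedge(\omega_1+t\omega_2)^{n-2}
\]
has no zero with $|\arg t|\le2\pi/3$, and its coefficients form a log-concave sequence. For $n=4$ this gives
\begin{equation}\label{eq:AF}
4\,\bigl(c_2(E)\wedge\omega_1\wedge\omega_2\bigr)^2>\bigl(c_2(E)\wedge\omega_1^2\bigr)\bigl(c_2(E)\wedge\omega_2^2\bigr).
\end{equation}
The angle $2\pi/3$ is optimal for every $n\ge4$, and the constant $4$ is optimal.
\end{thm}

Griffiths' question is also posed with Hermitian positivity in place of weak positivity (see Definition~\ref{def:forms}), and this is how it is stated in~\cite{Du}. Our last result determines the Schur forms for which that version holds in all dimensions.

\begin{thm}\label{thm:hermitian}
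Let $\lambda$ be a partition with $2\le\lambda_1\le r$, and let $n\ge|\lambda|+2$. There is a Griffiths positive bundle $E$ of rank $r$ over a neighborhood of $0\in\mathbb C^n$ such that $P_\lambda(c(E))$ is not Hermitian non-negative at $0$. If $\lambda_1=1$, then $P_\lambda(c(E))$ is Hermitian non-negative for every Griffiths positive bundle.
\end{thm}

Thus the Hermitian version fails for $c_2$ in rank two on a fourfold, and Wan's theorem on $c_3$ cannot be strengthened to Hermitian positivity when $n\ge5$. In particular, the factors $c_2(E)$ and $c_2(F)$ in Theorem~\ref{thm:product} need not be strongly positive.

\begin{rem}
The natural goal beyond Wan's theorem is the weak positivity of $c_4(E)$ for every Griffiths positive bundle, that is, Problem~\ref{pro:F} for $r=4$. We neither prove nor disprove it. For a sum of two bundles of rank two, the first product that our method does not reach is $c_2(E_1)^2\wedge c_2(E_2)^2$, which accounts for the bound in Theorem~\ref{thm:split}(ii).
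\end{rem}

\noindent\textbf{Proof idea and organization of the paper.}

\smallskip
\noindent\emph{Proof idea.}
We take from~\cite{Wan} the scheme of normalizing the curvature by the scaling of Gurvits~\cite{Gur} and then writing a Chern form as an average over frames. We use it twice. The first time, we scale $E$ and a pencil of test forms simultaneously. The integrand is then controlled by an elementary inequality for biquadratic forms, which gives Theorem~\ref{thm:sector} in rank two. The Toeplitz--Hausdorff theorem extends it to all ranks. The second time, we scale $F$. The integrand is now a second difference of the coefficients of the polynomial in Theorem~\ref{thm:sector}, taken at their mean. The polynomial may have nonreal zeros, but the angle $2\pi/3$ is exactly what is needed to determine the sign of this difference.

\smallskip
\noindent\emph{Organization of the paper.}
Section~\ref{sec:prelim} fixes the positivity notions and records two averaging formulas. Theorems~\ref{thm:sector}, \ref{thm:product}, \ref{thm:split} and~\ref{thm:hermitian} are proved in Section~\ref{sec:main}, in this order.

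\section{Positive forms and curvature matrices}\label{sec:prelim}

All our statements are pointwise, so we work with constant forms on $\mathbb C^n$. Put
\[
\eta_{pq}:=\sqrt{-1}\,dz^p\wedge d\bar z^q,\qquad \vol:=\eta_{11}\wedge\dots\wedge\eta_{nn}.
\]
Forms of even degree commute, and we often omit the wedge sign between them.

\subsection{Positive forms}

A real $(1,1)$-form $\sum A_{pq}\eta_{pq}$ is \emph{positive} (resp.\ \emph{semipositive}) if the Hermitian matrix $A$ is positive definite (resp.\ semidefinite).

\begin{defn}\label{def:forms}
Let $\Omega$ be a real $(k,k)$-form, and consider the numbers
\[
\Omega\wedge(\sqrt{-1})^{(n-k)^2}\beta\wedge\bar\beta\,/\,\vol
\]
for nonzero $(n-k,0)$-forms $\beta$. We call $\Omega$ \emph{weakly positive} (resp.\ \emph{weakly non-negative}) if they are positive (resp.\ non-negative) for all decomposable $\beta$. We call $\Omega$ \emph{Hermitian non-negative} if they are non-negative for all $\beta$.
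\end{defn}

The form $\Omega$ is weakly positive exactly when it restricts to a positive volume form on every complex $k$-plane, and likewise for weak non-negativity; see~\cite{HK,Fag}. For $k<n$, both properties are preserved by multiplication with a positive $(1,1)$-form. To see this, restrict to a $(k+1)$-plane and diagonalize the $(1,1)$-form there.

\subsection{Curvature matrices}

Let $\Theta=(\Theta_{ij})$ be an $r\times r$ matrix of $(1,1)$-forms with $\overline{\Theta_{ij}}=\Theta_{ji}$. For a Hermitian matrix $Y$, the form $\Theta(Y):=\tr(Y\Theta)$ is real.

\begin{defn}
The matrix $\Theta$ is \emph{Griffiths positive} (resp.\ \emph{semipositive}) if $v^*\Theta v$ is a positive (resp.\ semipositive) $(1,1)$-form for every nonzero $v\in\mathbb C^r$.
\end{defn}

A bundle is Griffiths positive when the matrix of $\frac{\sqrt{-1}}{2\pi}R^E$ in a unitary frame is Griffiths positive at each point. If $\Theta$ is Griffiths positive, then $\Theta(Y)$ is positive for every nonzero $Y\succeq0$. Griffiths positivity passes to principal submatrices, to restrictions to subspaces of $\mathbb C^n$, and to the \emph{scalings}
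\begin{equation}\label{eq:scaling}
\Theta\longmapsto C\Theta C^*,\qquad |\det C|=1.
\end{equation}
A scaling leaves $\det\Theta$ unchanged and replaces $\Theta(Y)$ by $\Theta(C^*YC)$.

Let $c_k(\Theta)$ be the sum of the principal $k\times k$ minors of $\Theta$. We use two known results: if $\Theta$ is Griffiths positive of size $r\le n$, then $\det\Theta$ is weakly positive for $r=2$ by~\cite{Gri} and for $r=3$ by~\cite{Wan}. The first implies that $c_2(\Theta)$ is weakly positive for all $r\ge2$. The second is needed only for Theorem~\ref{thm:split}.

\subsection{Averaging formulas}

For a square matrix $M$, let $s_\mu(M)$ be the Schur polynomial of its eigenvalues. It is a polynomial in the entries of $M$, and $P_\lambda(c(E))=s_\mu(\Theta)$, where $\mu$ is the partition conjugate to $\lambda$. If $\mu$ has at most $r$ parts, then $s_\mu$ is an irreducible character of $GL_r(\mathbb C)$. Schur's lemma therefore gives
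\begin{equation}\label{eq:character}
\int_{U(r)}s_\mu(gMg^*Y)\,dg=\frac{s_\mu(M)\,s_\mu(Y)}{s_\mu(I_r)},
\end{equation}
where $dg$ is the Haar probability measure. This is a polynomial identity in $M$, so it also holds for $M=\Theta$.

\begin{lemma}\label{lem:two-rows}
Let $\Theta$ be Griffiths positive of size $r$. Then $s_{(m)}(\Theta)$ is a positive multiple of an average of forms $\alpha^m$, with $\alpha$ a positive $(1,1)$-form. If $r\ge2$, then $s_{(l+m,l)}(\Theta)$ is a positive multiple of an average of forms $(\det\Theta')^l\wedge\alpha^m$, with $\alpha$ as before and $\Theta'$ Griffiths positive of size two.
\end{lemma}

\begin{proof}
In \eqref{eq:character}, let $Y$ be the projection onto the first $q$ coordinates. The integrand becomes $s_\mu$ of the leading $q\times q$ block of $g\Theta g^*$, and $s_\mu(Y)>0$ if $\mu$ has at most $q$ parts. Taking $q=1$ proves the first claim. For the second, take $q=2$, use the identity $s_{(l+m,l)}=\det^l\cdot\, s_{(m)}$ for $2\times2$ matrices, and apply the first claim.
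\end{proof}

For a polynomial $P(t)=\sum a_jt^j$, set
\[
\Delta_lP:=2a_l-a_{l-1}-a_{l+1}.
\]

\begin{lemma}\label{lem:det-power}
Let $\Theta$ have size two and let $l\ge1$. For $g\in U(2)$ put $\Pi_1=g^*\diag(1,0)g$ and $\Pi_2=g^*\diag(0,1)g$. There is a constant $\kappa_l>0$ such that
\[
(\det\Theta)^l=\kappa_l\int_{U(2)}\Delta_l\Bigl[\bigl(\Theta(\Pi_1)+t\,\Theta(\Pi_2)\bigr)^{2l}\Bigr]\,dg .
\]
\end{lemma}

\begin{proof}
For $2\times2$ matrices we have $(\tr M)^{2l}=\sum_{b=0}^lf_b\,s_{(2l-b,b)}(M)$, where $f_b>0$ is the number of standard tableaux of shape $(2l-b,b)$. Apply \eqref{eq:character} with $Y=\diag(1,t)$, for which $s_{(2l-b,b)}(Y)=t^b+t^{b+1}+\dots+t^{2l-b}$. On this polynomial $\Delta_l$ takes the value $0$ if $b<l$, and $2$ if $b=l$. Since $s_{(l,l)}=\det^l$, the formula holds with $\kappa_l=1/(2f_l)$.
\end{proof}

\section{Positivity of products of Schur forms}\label{sec:main}

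\subsection{An inequality for biquadratic forms}

Let $K=\{(t,x)\in\mathbb R^2:|x|\le t,\ t>0\}$.

\begin{lemma}\label{lem:biquadratic}
Let $h(p,p';q,q')$ be a real multilinear form on $(\mathbb R^2)^4$, symmetric in $p,p'$ and in $q,q'$. Assume that:
\begin{itemize}
\item[(a)] $h>0$ on $K^4$;
\item[(b)] for $q,q'\in K$ the form $h(\cdot,\cdot\,;q,q')$ is not positive definite, and for $p,p'\in K$ the form $h(p,p';\cdot,\cdot)$ is not positive definite;
\item[(c)] for $p=(t,x)$ and $q=(s,y)$,
\[
h(p,p;q,q)=t^2s^2+2\alpha\,txsy-b\,x^2s^2-c\,t^2y^2+\beta\,x^2sy+\gamma\,txy^2+d\,x^2y^2 .
\]
\end{itemize}
Then $S:=1+3b+3c+9d>0$.
\end{lemma}

\begin{proof}
For $q=(1,y)$ and $q'=(1,y')$ with $|y|,|y'|\le1$, the form $h(p,p;q,q')$ equals
\[
(1-cyy')\,t^2+\bigl(\alpha(y+y')+\gamma yy'\bigr)\,tx+\bigl(-b+\tfrac12\beta(y+y')+dyy'\bigr)\,x^2 .
\]
Its first coefficient is positive by (a), so its discriminant is non-negative by (b). The choices $(y,y')=(0,0)$, $(\pm1,0)$ and $(1,-1)$ give
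\[
b\ge0,\qquad |\beta|\le2b+\tfrac12\alpha^2,\qquad 4(1+c)(b+d)\ge-\gamma^2 .
\]
The same holds with $(b,\beta)$ and $(c,\gamma)$ exchanged. In particular $c\ge0$, and therefore
\begin{equation}\label{eq:disc}
|\beta|+|\gamma|\le2(b+c)+\alpha^2,\qquad 4(b+d)\ge-\gamma^2,\qquad 4(c+d)\ge-\beta^2 .
\end{equation}
Put $m=1-b-c+d$. By (a), $m+2\alpha xy+\beta y+\gamma x>0$ for $x,y\in\{\pm1\}$. Adding these four inequalities in pairs, we get
\begin{equation}\label{eq:corners}
m>\max\{2|\alpha|,|\beta|,|\gamma|\}.
\end{equation}
It follows from \eqref{eq:disc} and \eqref{eq:corners} that
\[
S=m+4(b+d)+4(c+d)\ge m-\beta^2-\gamma^2\ge m\,(1-|\beta|-|\gamma|).
\]

Suppose that $S\le0$. Then $|\beta|+|\gamma|\ge1$, so $m>\frac12$ by \eqref{eq:corners}. We also have $S=9m+12(b+c)-8$, which gives $m\le\frac89$ and $b+c<\frac7{24}$. Hence $\alpha^2<\frac14$, and \eqref{eq:disc} yields $|\beta|+|\gamma|<\frac7{12}+\frac14<1$. This is a contradiction.
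\end{proof}

\subsection{A zero-free sector for the second Chern form}

Let $\Theta$ be Griffiths positive of size two on $\mathbb C^n$, where $n\ge2$. For $i\ne j$ define $w_{ij}$ by
\[
\det\Theta\wedge\prod_{k\ne i,j}\eta_{kk}=w_{ij}\,\vol .
\]
Then $w_{ij}=w_{ji}>0$ by Griffiths' theorem. We study the symmetric bilinear form
\[
W(u,u'):=\sum_{i\ne j}w_{ij}\,u_iu'_j,\qquad u,u'\in\mathbb C^n .
\]

\begin{prop}\label{prop:W}
If $u^+,u^-\in\mathbb R^n$ have positive entries, then
\begin{equation}\label{eq:W}
4\,W(u^+,u^-)^2>W(u^+,u^+)\,W(u^-,u^-).
\end{equation}
Consequently $W(u,u)\ne0$ whenever the entries of $u\in\mathbb C^n$ lie in an open sector with vertex $0$ and opening $2\pi/3$.
\end{prop}

\begin{proof}
For Hermitian $2\times2$ matrices $Y,Y'$, let $A,A'$ be the Hermitian $n\times n$ matrices of the forms $\Theta(Y),\Theta(Y')$. For $u,u'\in\mathbb R^n$ set
\[
h(Y,Y';u,u'):=\sum_{i,j}u_iu'_j\bigl(A_{ii}A'_{jj}+A_{jj}A'_{ii}-A_{ij}A'_{ji}-A_{ji}A'_{ij}\bigr).
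\]
The bracket vanishes for $i=j$. For $i\ne j$ it is the coefficient of $\eta_{ii}\eta_{jj}$ in $\Theta(Y)\wedge\Theta(Y')$, and it is positive when $A,A'\succ0$. Thus $h>0$ if $Y,Y'\succeq0$ are nonzero and $u,u'$ have positive entries. With $U=\diag(u)$ and $U'=\diag(u')$, we have
\begin{align*}
h(Y,Y;u,u')&=2\tr(UA)\tr(U'A)-2\sum_{i,j}u_iu'_j|A_{ij}|^2,\\
h(Y,Y';u,u)&=2\tr(UA)\tr(UA')-2\tr(UAUA').
\end{align*}
If $u,u'$ have positive entries, the first expression is non-positive for all $Y$ with $\tr(UA)=0$. If $Y,Y'\succeq0$, the second is non-positive for all real $u$ with $\tr(UA)=0$, because $UAU\succeq0$. So neither quadratic form is positive definite after pulling back to a real plane.

We now normalize. Consider the function
\[
(Y,\tau)\longmapsto h(Y,Y;u_\tau,u_\tau),\qquad u_\tau=e^{\tau}u^++e^{-\tau}u^-,
\]
for $Y\succ0$ with $\det Y=1$ and $\tau\in\mathbb R$. By homogeneity and compactness it is bounded below by a positive multiple of $(\tr Y)^2\cosh^2\tau$, so it attains its minimum. The inequality \eqref{eq:W} is unchanged by the scalings \eqref{eq:scaling} and by $u^\pm\mapsto e^{\pm\tau}u^\pm$. We may therefore assume that the minimum is attained at $(I,0)$.

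Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For $\xi\in S^2$ put $\sigma_\xi=\sum\xi_a\sigma_a$, and restrict $h$ to
\[
Y=tI+x\sigma_\xi,\qquad u=s\,e+y\,f,\qquad\text{where } e=u^++u^-,\quad f=u^+-u^- .
\]
Conditions (a) and (b) of Lemma~\ref{lem:biquadratic} were checked above. Since $(I,0)$ is a critical point, the coefficients of $txs^2$ and $t^2sy$ vanish. Hence (c) holds after division by $h(I,I;e,e)$. The lemma gives
\[
\bigl(h(I,I;e,e)-3h(\sigma_\xi,\sigma_\xi;e,e)\bigr)-3\bigl(h(I,I;f,f)-3h(\sigma_\xi,\sigma_\xi;f,f)\bigr)>0 .
\]
Average this inequality with respect to the invariant probability measure $d\xi$ on $S^2$, using
\[
4\det\Theta=\Theta(I)^2-\sum_{a=1}^3\Theta(\sigma_a)^2=\int_{S^2}\bigl(\Theta(I)^2-3\,\Theta(\sigma_\xi)^2\bigr)\,d\xi .
\]
We obtain $W(e,e)-3W(f,f)>0$, that is,
\[
4\,W(u^+,u^-)>W(u^+,u^+)+W(u^-,u^-).
\]
The inequality of arithmetic and geometric means now gives \eqref{eq:W}.

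For the last assertion we may rotate the sector so that $|\arg u_i|<\pi/3$ for all $i$. Then $u=\zeta u^++\bar\zeta u^-$, where $\zeta=e^{\pi\sqrt{-1}/3}$ and $u^\pm$ have positive entries. Thus
\[
W(u,u)=\zeta^2\,W(u^+,u^+)+2\,W(u^+,u^-)+\bar\zeta^2\,W(u^-,u^-).
\]
This vanishes only if $W(u^+,u^+)=W(u^-,u^-)=2W(u^+,u^-)$, which \eqref{eq:W} excludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sector}]
Let $\Theta$ be the curvature matrix of $E$. Choose coordinates with $\omega_1=\sum\eta_{kk}$ and $\omega_2=\sum\rho_k\eta_{kk}$, where $\rho_k>0$. Since $c_2(\Theta)$ is weakly positive, our polynomial has degree $n-2$ and positive coefficients. Fix $t\neq0$ with $|\arg t|\le2\pi/3$, and for a $(2,2)$-form $\Omega$ put
\[
L(\Omega):=\Omega\wedge(\omega_1+t\omega_2)^{n-2}/\vol .
\]
We must show that $L(c_2(\Theta))\ne0$.

\emph{Rank two.} The numbers $u_k=(1+t\rho_k)^{-1}$ have arguments of the same sign and of absolute value less than $2\pi/3$. Hence they lie in an open sector of opening $2\pi/3$, and Proposition~\ref{prop:W} gives
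\[
L(\det\Theta)=\frac{(n-2)!}{2}\,W(u,u)\prod_{k=1}^n(1+t\rho_k)\ne0 .
\]

\emph{Arbitrary rank.} For $v,w\in\mathbb C^r$ put
\[
\delta(v,w):=L\bigl((v^*\Theta v)(w^*\Theta w)-(v^*\Theta w)(w^*\Theta v)\bigr).
\]
In each variable separately, $\delta$ is the diagonal of a sesquilinear form. Moreover $\delta(v,v)=0$, and $\sum_{i,j}\delta(e_i,e_j)=2L(c_2(\Theta))$ for the standard basis $(e_i)$. The numerical range of a complex matrix is convex, by the Toeplitz--Hausdorff theorem. In particular, the diagonal of a sesquilinear form of trace zero vanishes at some unit vector.

Suppose that $L(c_2(\Theta))=0$. Then there is a unit vector $v$ with $\sum_j\delta(v,e_j)=0$. As $\delta(v,v)=0$, the form $\delta(v,\cdot)$ has trace zero on $v^\perp$, so $\delta(v,w)=0$ for some unit vector $w\perp v$. But $\delta(v,w)=L(\det\Theta')$, where $\Theta'$ is the compression of $\Theta$ to the span of $v$ and $w$. This contradicts the case of rank two.

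\emph{Log-concavity.} By the location of its zeros, the polynomial is a product of factors
\begin{equation}\label{eq:factors}
p_0+p_1t+p_2t^2,\qquad p_0,p_1>0,\quad p_2\ge0,\quad p_1^2\ge p_0p_2,
\end{equation}
and in fact $p_1^2>p_0p_2$. Each factor has log-concave coefficients, and this property is preserved under products of polynomials with positive coefficients~\cite{Sta}. For $n=4$, the polynomial is one quadratic factor or has two real zeros, and \eqref{eq:AF} follows in either case.

\emph{Optimality.} We use the Griffiths semipositive matrix
\begin{equation}\label{eq:example}
\Theta=\begin{pmatrix}\eta_{11}+\eta_{33}&\eta_{12}+\eta_{34}\\ \eta_{21}+\eta_{43}&\eta_{22}+\eta_{44}\end{pmatrix},
\end{equation}
which also underlies the counterexample in~\cite{Chen}. Its determinant is
\[
\det\Theta=2\eta_{11}\eta_{22}+2\eta_{33}\eta_{44}+\eta_{11}\eta_{44}+\eta_{22}\eta_{33}-\eta_{12}\eta_{43}-\eta_{34}\eta_{21}.
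\]
Take $\omega_1=\eta_{11}+\eta_{22}+\sum_{k\ge5}\eta_{kk}$ and $\omega_2=\eta_{33}+\eta_{44}+\sum_{k\ge5}\eta_{kk}$. Then
\[
\det\Theta\wedge(\omega_1+t\omega_2)^{n-2}=2\,(n-2)!\,(1+t+t^2)(1+t)^{n-4}\,\vol .
\]
These data are limits of strictly positive ones, and every Griffiths positive matrix is the curvature at a point of a Griffiths positive bundle (see the proof of Theorem~\ref{thm:hermitian}). So neither the angle nor the constant can be improved.
\end{proof}

\subsection{Concavity of the coefficients at their mean}

Let $P$ have positive coefficients and only real zeros, and suppose that $l=P'(1)/P(1)$ is an integer. A theorem of Darroch~\cite{Dar} says that the coefficient of $t^l$ is the largest, so that $\Delta_lP\ge0$. We need this last inequality when nonreal zeros are allowed.

\begin{lemma}\label{lem:mean}
Let $P=\sum a_jt^j$ be a nonempty product of factors of the form \eqref{eq:factors}. If $l=P'(1)/P(1)$ is an integer, then $\Delta_lP\ge0$.
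\end{lemma}

\begin{proof}
Note that $0<l<\deg P$. Suppose that $\Delta_lP<0$. Reversing the order of the coefficients preserves the hypotheses, with $l$ replaced by $\deg P-l$. So we may assume that $a_{l-1}>a_l$.

Normalize each factor $Q=p_0+p_1t+p_2t^2$ by $Q(1)=1$. Then
\[
tQ'-Q'(1)Q=(t-1)(\tau_0+\tau_1t),\qquad \tau_0=p_0(p_1+2p_2),\quad\tau_1=p_2(2p_0+p_1).
\]
Summing over the factors, we get
\[
tP'-lP=(t-1)\sum_Q(\tau_0+\tau_1t)\,\frac PQ .
\]
The coefficient of $t^l$ on the left is zero. Hence there is a factor $Q$ such that, writing $P/Q=\sum_jb_jt^{l+j}$,
\begin{equation}\label{eq:choice}
\tau_0(b_{-1}-b_0)\le\tau_1(b_{-1}-b_{-2}).
\end{equation}
Fix this factor. We have $b_{-1}>0$, since $0\le l-1\le\deg(P/Q)$. Multiplying $P$ by a constant, assume that $b_{-1}=1$, and write $b_{-2}=1-A$ and $b_0=1-B$, where $A,B\le1$. The sequence $(b_j)$ is log-concave, so
\begin{equation}\label{eq:lc}
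(1-A)(1-B)\le1,\qquad b_{-3}\le(1-A)^2,\qquad b_1\le(1-B)^2 .
\end{equation}

Inequality \eqref{eq:choice} reads $\tau_0B\le\tau_1A$. If $A<0$, it gives $B\le0$, contrary to \eqref{eq:lc}. Thus $0\le A\le1$ and $b_{-3}\le b_{-2}$. It follows that
\[
0<a_{l-1}-a_l=p_0B-p_1A+p_2(b_{-3}-b_{-2})\le p_0B-p_1A .
\]
In particular $B>0$, and hence $A>0$. Put $\rho=p_2/p_1$. From $\tau_0B\le\tau_1A$ and $p_0p_2\le p_1^2$ we obtain
\[
p_1A<p_0B\le\frac{2p_0p_2+p_1p_2}{p_1+2p_2}\,A\le\frac{2+\rho}{1+2\rho}\,p_1A .
\]
This forces $\rho<1$. Then $2+\rho\le(2-\rho)(1+2\rho)$, so $p_0B\le(2-\rho)p_1A$. Using \eqref{eq:lc} again, we conclude that
\begin{align*}
\Delta_lP&=p_0(2b_0-1-b_1)+p_1(2-b_{-2}-b_0)+p_2(2b_{-2}-b_{-3}-1)\\
&\ge-p_0B^2+p_1(A+B)-p_2A^2\\
&\ge p_1\bigl(A+B-(2-\rho)AB-\rho A^2\bigr)\\
&=p_1\Bigl(B(1-A)+A\bigl(1-(1-\rho)B-\rho A\bigr)\Bigr)\ \ge\ 0 .
\end{align*}
This contradicts our assumption.
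\end{proof}

The polynomials $1+pt+t^2$ with $0<p<1$ show that the lemma fails for every smaller zero-free sector.

\subsection{Products and direct sums}

\begin{prop}\label{prop:powers}
Let $\Theta'$ be Griffiths positive of size two. Let $\Omega$ be either the constant $1$ or $c_2(\Theta)$, with $\Theta$ Griffiths positive of size $r\ge2$. Then $\Omega\wedge(\det\Theta')^l$ is weakly positive for every $l\ge0$ for which its bidegree is at most $(n,n)$.
\end{prop}

\begin{proof}
The case $l=0$ is known, so let $l\ge1$. We first prove weak non-negativity. After restricting to a subspace, we may assume that the form has top degree. The polynomial
\[
f(Y):=\Omega\wedge\Theta'(Y)^{2l}/\vol
\]
is positive on nonzero $Y\succeq0$, because $\Omega$ is weakly positive. It is therefore bounded below there by a positive multiple of $(\tr Y)^{2l}$, and attains its minimum on $\{Y\succ0:\det Y=1\}$. After a scaling of $\Theta'$, the minimum is attained at $I$.

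Let $\Pi_1,\Pi_2$ be as in Lemma~\ref{lem:det-power}, and put $P(t)=f(\Pi_1+t\Pi_2)$. For $t>0$, the function $t^{-l}P(t)=f(t^{-1/2}\Pi_1+t^{1/2}\Pi_2)$ is minimal at $t=1$. Hence $P'(1)=lP(1)$. Moreover, $P$ is a product of factors \eqref{eq:factors}. If $\Omega=c_2(\Theta)$, this follows from Theorem~\ref{thm:sector} with $\omega_i=\Theta'(\Pi_i)$. If $\Omega=1$, all zeros of $P$ are real and negative. Lemma~\ref{lem:mean} gives $\Delta_lP\ge0$, and Lemma~\ref{lem:det-power} then gives $\Omega\wedge(\det\Theta')^l\ge0$.

To obtain strict positivity, choose a positive $(1,1)$-form $\omega$ so small that $\Theta_0=\Theta-\omega I$ and $\Theta_0'=\Theta'-\omega I$ are still Griffiths positive. We have
\[
c_2(\Theta)=c_2(\Theta_0)+(r-1)\,\omega\,c_1(\Theta_0)+\tbinom r2\,\omega^2,\qquad
\det\Theta'=\det\Theta'_0+\omega\,c_1(\Theta'_0)+\omega^2 .
\]
Expand $\Omega\wedge(\det\Theta')^l$ accordingly. Every term is weakly non-negative by the first part of the proof, and one term is a positive multiple of a power of $\omega$.
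\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
The partition conjugate to $\lambda$ has the form $(l+m,l)$. By Lemma~\ref{lem:two-rows}, the form $c_2(E)\wedge P_\lambda(c(F))$ is a positive multiple of an average of forms $c_2(E)\wedge(\det\Theta')^l\wedge\alpha^m$. Each of these is weakly positive by Proposition~\ref{prop:powers}.
\end{proof}

\begin{rem}
Passing to the limit, the forms in Theorem~\ref{thm:product} are weakly non-negative for Griffiths semipositive bundles. They can vanish by cancellation. If $\Theta$ is the matrix \eqref{eq:example} and $\Theta'$ is obtained from it by exchanging $z^2$ and $z^3$, then $\det\Theta\wedge\det\Theta'=(1+1-1-1)\,\vol=0$ on $\mathbb C^4$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $\Theta_j$ be the curvature matrix of $E_j$. By the Littlewood--Richardson rule, $P_\lambda(c(E))$ is a nonempty sum of products $\prod_js_{\mu^j}(\Theta_j)$, where $\sum_j|\mu^j|=|\lambda|$ and $\mu^j$ has at most $\mathrm{rank}\,E_j$ parts. We show that each product is weakly positive.

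In case (i), suppose first that some $\mu^j$ has three parts. Then $E_j$ has rank three and $\mu^j$ is $(1,1,1)$ or $(2,1,1)$. The product is $c_3(E_j)$ or $c_3(E_j)\wedge c_1(E_i)$ for some $i$, and Wan's theorem applies. Otherwise, by Lemma~\ref{lem:two-rows}, the product is a positive multiple of an average of forms, each of which is a product of positive $(1,1)$-forms and at most two determinants of Griffiths positive $2\times2$ matrices. Proposition~\ref{prop:powers} applies to these.

In case (ii), the product is $c_2(E_1)^k\wedge c_2(E_2)^l\wedge s_{(a)}(\Theta_1)\wedge s_{(b)}(\Theta_2)$ with $2k+2l\le7$. So $\min\{k,l\}\le1$, and we conclude by Proposition~\ref{prop:powers} and Lemma~\ref{lem:two-rows}.

Finally, let $H$ be a positive map on $M_4(\mathbb C)$. The matrices
\[
\Theta_{ij}=\sum_{p,q}(B_{ij})_{pq}\,\eta_{pq},\qquad \widetilde\Theta_{pq}=\sum_{i,j}(B_{ij})_{pq}\,\eta_{ij}
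\]
are Griffiths positive on $\mathbb C^4$. Expanding the determinants gives
\[
\frac{\det\Theta}{\vol}=\frac{\det\widetilde\Theta}{\vol}
=\frac1{4!}\sum_{\sigma,\tau,\gamma,\pi\in S_4}\sgn(\sigma\tau\gamma\pi)\prod_{a=1}^4\bigl(B_{\sigma(a)\tau(a)}\bigr)_{\gamma(a)\pi(a)}=4!\,\Phi(H).
\]
By hypothesis one of $\Theta,\widetilde\Theta$ is block diagonal, with blocks of size at most three. Hence $\Phi(H)>0$ by case (i).
\end{proof}

\subsection{Failure of Hermitian positivity}

\begin{proof}[Proof of Theorem~\ref{thm:hermitian}]
If $\lambda_1=1$, Lemma~\ref{lem:two-rows} writes $P_\lambda(c(E))$ as a positive multiple of an average of powers of positive $(1,1)$-forms, which are Hermitian non-negative. This is essentially G\"uler's argument~\cite{Gul}.

Now let $\lambda_1\ge2$, put $k=|\lambda|$, and let $\mu=(a,b,\mu_3,\dots,\mu_r)$ be the conjugate partition, so that $a\ge b\ge1$. The matrix
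\[
\Gamma=\begin{pmatrix}\eta_{11}&\eta_{13}\\ \eta_{31}&\eta_{33}\end{pmatrix}
+\begin{pmatrix}\eta_{22}&\eta_{42}\\ \eta_{24}&\eta_{44}\end{pmatrix}
\]
is Griffiths semipositive, since each summand is. Put $\nu=(a-1,b-1,\mu_3,\dots,\mu_r)$. Divide $\{5,\dots,k+2\}$ into sets $J_1,\dots,J_r$ with $|J_i|=\nu_i$, and let
\[
\Theta=(\Gamma\oplus0)+\diag\Bigl(\sum_{p\in J_1}\eta_{pp},\dots,\sum_{p\in J_r}\eta_{pp}\Bigr).
\]
This $r\times r$ matrix is Griffiths semipositive. By Taylor's formula, the coefficient of $\prod_{p=5}^{k+2}\eta_{pp}$ in $s_\mu(\Theta)$ is the $(2,2)$-form
\[
\Omega_0=\Bigl(\prod_{i=1}^r\Bigl(\frac{\partial}{\partial M_{ii}}\Bigr)^{\nu_i}s_\mu\Bigr)(\Gamma\oplus0).
\]

For $M=M'\oplus\diag(x_3,\dots,x_r)$ with $M'$ of size two, the coefficient of $x_3^{\mu_3}\cdots x_r^{\mu_r}$ in $s_\mu(M)$ is $s_{(a,b)}(M')$. Indeed, in a semistandard tableau contributing to it, the entries $1$ and $2$ fill the first two rows, and the other rows are then forced. Next,
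\[
s_{(a,b)}(M')=(M_{11}M_{22}-M_{12}M_{21})^b\,s_{(a-b)}(M')
\]
is a polynomial in $M_{11}$, $M_{22}$ and $M_{12}M_{21}$. It has degree $a$ in $M_{11}$, and the coefficient of $M_{11}^{a-1}M_{22}^{b-1}M_{12}M_{21}$ in it is $-b$. Therefore
\[
\Omega_0=A\,\Gamma_{11}\Gamma_{22}+B\,\Gamma_{22}^2-C\,\Gamma_{12}\Gamma_{21}
\]
with $A,B\in\mathbb R$ and $C>0$. There is no term in $\Gamma_{11}^2$.

Let $\beta_0=dz^3\wedge dz^4+\tau\,dz^1\wedge dz^2$ with $\tau>0$. We have
\begin{align*}
\Gamma_{12}\Gamma_{21}&=-\eta_{11}\eta_{33}-\eta_{22}\eta_{44}+\eta_{13}\eta_{24}+\eta_{31}\eta_{42},\\
\beta_0\wedge\bar\beta_0&=\eta_{33}\eta_{44}+\tau^2\eta_{11}\eta_{22}+\tau(\eta_{13}\eta_{24}+\eta_{31}\eta_{42}).
\end{align*}
Since $\eta_{13}\eta_{24}\eta_{31}\eta_{42}=\eta_{11}\eta_{22}\eta_{33}\eta_{44}$, it follows that
\[
\Omega_0\wedge\beta_0\wedge\bar\beta_0=(2B\tau^2-2C\tau)\,\eta_{11}\eta_{22}\eta_{33}\eta_{44}.
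\]
Hence, for $\beta=\beta_0\wedge dz^{k+3}\wedge\dots\wedge dz^n$ and small $\tau$,
\[
s_\mu(\Theta)\wedge(\sqrt{-1})^{(n-k)^2}\beta\wedge\bar\beta=(2B\tau^2-2C\tau)\,\vol<0 .
\]

The inequality persists for the Griffiths positive matrix $\Theta_\varepsilon=\Theta+\varepsilon\bigl(\sum_p\eta_{pp}\bigr)I$ when $\varepsilon>0$ is small. It remains to realize $\Theta_\varepsilon$ as a curvature. On the trivial bundle near $0$, a metric
\[
h_{i\bar j}=\delta_{ij}-\sum_{p,q}R_{i\bar jp\bar q}\,z^p\bar z^q
\]
has curvature tensor $R_{i\bar jp\bar q}$ at the origin. Choose this tensor so that the curvature matrix at $0$ is $\Theta_\varepsilon$. By continuity the metric is Griffiths positive on a neighborhood of $0$, and its Schur form $P_\lambda$ is not Hermitian non-negative at $0$.
\end{proof}

\end{document}
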